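# The exact gap between fundamental functions for disjointly strictly singular inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin proved that an inclusion of symmetric spaces on $[0,1]$ is disjointly strictly singular if the ratio of their fundamental functions has positive lower dilation index. We determine exactly which pairs of fundamental functions force this conclusion. For every other nontrivial pair, we show that any inclusion of sequence spaces with normalized unconditional bases can be modelled by symmetric spaces with those fundamental functions, preserving singularity and reflexivity. We also give exact criteria for spaces with prescribed lattice estimates, for the case where one space is fixed, and for strict singularity.

## 1. Introduction and results

A *symmetric space* is a nonzero real Banach space $X$ of measurable functions on $[0,1]$ such that $y\in X$ and $x^*\le y^*$ imply $x\in X$ and $\|x\|\le\|y\|$. Here $x^*$ is the decreasing rearrangement of $|x|$, and we write $x^{**}(t)=t^{-1}\int_0^tx^*$. The *fundamental function* of $X$ is $t\mapsto\|\chi_{(0,t)}\|_X$.

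An inclusion $E\subset F$ is *strictly singular* if the two norms are equivalent on no infinite-dimensional subspace. It is *disjointly strictly singular* (DSS) if they are equivalent on the span of no infinite sequence of nonzero disjoint functions. It is *strict*, or almost compact, if
$$\omega(t)=\sup\{\|x\chi_A\|_F:\ \|x\|_E\le1,\ |A|\le t\}\to0\qquad(t\to0).$$
Its Bernstein numbers are
$$b_n(E,F)=\sup_{Z\subset E,\ \dim Z=n}\ \inf_{0\ne x\in Z}\|x\|_F/\|x\|_E .$$
Let $d_n(E,F)$ be the same supremum over subspaces spanned by $n$ disjoint functions. One of these functions has support of measure at most $1/n$, so $d_n\le\omega(1/n)$. Hence
$$\text{strict}\ \Longrightarrow\ d_n\to0\ \Longrightarrow\ \text{DSS}.$$

Throughout, $\varphi$ and $\psi$ are positive, nondecreasing, concave functions on $(0,1]$, and $\rho=\psi/\varphi$. A *$(\varphi,\psi)$-inclusion* is an inclusion $E\subset F$ of symmetric spaces whose fundamental functions are exactly $\varphi$ and $\psi$. We always assume
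$$\sup\rho<\infty,\qquad \psi(0+)=0,\qquad \lim_{t\to0}t/\varphi(t)=0 .$$
This excludes only trivial cases. If the first condition fails, there is no $(\varphi,\psi)$-inclusion. If the second or third fails, then $E=F=L_\infty$ or $E=F=L_1$, respectively.

### Previous results

The main theorem of Astashkin [2, Theorem 5] says that every $(\varphi,\psi)$-inclusion is DSS if, for some $C,\gamma>0$,
$$\rho(ut)\le Cu^\gamma\rho(t)\qquad(0<u,t\le1).\tag{B}$$
His Theorem 4 gives the same conclusion if $\rho(0+)=0$, the upper dilation index of $\varphi$ is less than $1$, and $\int_0^1d\psi/\varphi<\infty$. His Theorem 3 shows that $\rho(0+)=0$ alone is insufficient. That example treats one pair, with $\rho\asymp\log^{-1/2}(4/t)$. Its space $E$ is nonseparable, and the common subspace is $c_0$.

DSS and strict inclusions were studied further by García del Amo, Hernández, Sánchez and Semenov [7], Slavíková [14], Astashkin and Semenov [4], and Musil, Pick and Takáč [13]. These works give criteria for Orlicz, Lorentz and Marcinkiewicz spaces. Lang, Mihula and Pick [10] constructed further non-strict inclusions with $\rho(0+)=0$.

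Astashkin, Hernández and Semenov [3] showed that an inclusion is strictly singular exactly when it is DSS and the norms are not equivalent on the Rademacher span. Hernández, Raynaud and Semenov [8] showed that $b_n\to0$ for a strict inclusion whenever $E$ does not contain the closure of $L_\infty$ in $\exp L^2$.

### Results

Let $\theta$ be the least concave majorant of $t/\varphi(t)$, so that $t/\varphi\le\theta\le2t/\varphi$. Put
$$J(t)=\int_0^t\theta'(u)\psi'(u)\,du .$$

**Theorem 1 (exact criterion).** Every $(\varphi,\psi)$-inclusion is DSS if and only if $J(1)<\infty$. In that case all these inclusions are strict, and
$$d_n(E,F)\le J(1/n).$$
If $\varphi(t)=t^{1/p}$ with $1<p<\infty$, one of them attains equality for all $n$. Under (B), every $(\varphi,\psi)$-inclusion satisfies $d_n(E,F)\asymp\rho(1/n)$.

The principal result describes what happens when the integral diverges. By a *sequence space* we mean a Banach space of sequences in which the unit vectors form a normalized 1-unconditional basis.

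**Theorem 2 (universality).** Suppose $J(1)=\infty$. Let $U\subset V$ be any sequence spaces and let $0<\varepsilon<1$. There is a $(\varphi,\psi)$-inclusion $E\subset F$ of separable spaces with the following properties.

(a) There is a disjoint sequence $(x_n)$ such that
$$\|c\|_U\le\Big\|\sum c_nx_n\Big\|_E\le(1+\varepsilon)\|c\|_U,\qquad \|c\|_V\le\Big\|\sum c_nx_n\Big\|_F\le(1+\varepsilon)\|c\|_V .$$
A single positive operator projects both $E$ and $F$ onto the respective closed spans, with norm at most $1+\varepsilon$.

(b) $E\subset F$ is DSS if and only if $U\subset V$ is strictly singular.

(c) $E$ is reflexive if $U$ is, and $F$ is reflexive if $V$ is.

(d) $d_n(E,F)\ge1$ for every $n$.

Taking $U=V=\ell_2$, every pair with $J(1)=\infty$ admits a non-DSS inclusion of reflexive spaces. Taking $U=\ell_2$ and $V=\ell_3$, it also admits a DSS inclusion of reflexive spaces with $d_n\not\to0$.

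A smaller gap suffices if the spaces satisfy lattice estimates. An *upper $q$-estimate* means $\|\sum x_i\|\le C(\sum\|x_i\|^q)^{1/q}$ for disjoint $x_i$. A *lower $p$-estimate* means $(\sum\|x_i\|^p)^{1/p}\le C\|\sum x_i\|$ for disjoint $x_i$. Let $\mathcal C_{q,p}$ be the class of symmetric spaces satisfying both.

**Theorem 3 (lattice estimates).** Let $1<q<p<\infty$ and $1/s=1/q-1/p$, and put $J_s(t)=(\int_0^t\rho(u)^s\,du/u)^{1/s}$.

(a) Suppose $J_s(1)<\infty$. Let $E$ have fundamental function $\varphi$ and a lower $p$-estimate. Let $F$ have fundamental function $\psi$ and an upper $q$-estimate. Then $E\subset F$, the inclusion is strict, and $d_n(E,F)\le CJ_s(1/n)$.

(b) Suppose each of $\varphi,\psi$ is the fundamental function of a space in $\mathcal C_{q,p}$. Then all $(\varphi,\psi)$-inclusions within $\mathcal C_{q,p}$ are DSS if and only if $J_s(1)<\infty$.

Write $\Lambda_\xi$ and $M_\xi$ for the Lorentz and Marcinkiewicz spaces with fundamental function $\xi$, defined in §2. A symmetric space is *fully symmetric* if its defining property holds with $x^{**}\le y^{**}$ in place of $x^*\le y^*$.

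**Theorem 4 (one space fixed).**

(a) Fix a symmetric space $F$ with fundamental function $\psi$. All $(\varphi,\psi)$-inclusions $E\subset F$ are DSS if and only if $M_\varphi\subset F$ and this inclusion is strict.

(b) Fix a fully symmetric space $E$ with fundamental function $\varphi$. All $(\varphi,\psi)$-inclusions $E\subset F$ satisfy $d_n\to0$ if and only if $E\subset\Lambda_\psi$ and this inclusion is strict.

**Theorem 5 (strict singularity).** Put $\Gamma_n=\max_{e^{-n}\le t\le1}\varphi(t)\sqrt{\log(e/t)}$. Every $(\varphi,\psi)$-inclusion is strictly singular if and only if $J(1)<\infty$ and $\Gamma_n\to\infty$. In that case, with an absolute constant $C$,
$$b_n(E,F)\le\inf_{0<t\le1}\Big(J(t)+\frac{C\psi(t)}{t\,\Gamma_n}\Big)\longrightarrow0 .$$
Moreover, $b_n(M_\varphi,L_1)\asymp1/\Gamma_n$ with absolute constants.

**What is new.** The sufficiency of $J(1)<\infty$ is a short consequence of Hardy's lemma and is in [2] under an index restriction. I claim no novelty for it. The qualitative sufficiency in Theorem 5 then follows from [8]. To my knowledge, the following are new: the necessity in Theorem 1 for every pair, Theorem 2, the exact criteria in Theorems 3 and 4, and the rates in Theorems 1 and 5.

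**Example.** Let $\varphi=t^{1/2}$ and $\psi\asymp t^{1/2}\log^{-a}(e/t)$ with $a>0$. Condition (B) always fails.

- All $(\varphi,\psi)$-inclusions are DSS exactly when $a>1$.
- Within $\mathcal C_{q,p}$, where $q<2<p$, the exact condition is $a>1/q-1/p$.
- For $a=1$ there is a non-DSS inclusion of reflexive spaces, but every inclusion of superreflexive spaces is strict. Indeed, superreflexive lattices have nontrivial upper and lower estimates [12, §1.f]. So "reflexive" cannot be replaced by "superreflexive" in Theorem 2.

## 2. Preliminaries

For a positive, nondecreasing, concave function $\xi$ put
$$\|x\|_{\Lambda_\xi}=\xi(0+)\|x\|_\infty+\int_0^1x^*\xi',\qquad \|x\|_{M_\xi}=\sup_{0<t\le1}\xi(t)x^{**}(t),$$
where $0\cdot\infty=0$. In particular,
$$\int_A|x|\le\frac{|A|}{\xi(|A|)}\,\|x\|_{M_\xi}.\tag{1}$$
Call $\xi$ *nondegenerate* if $\xi(t)\to0$ and $t/\xi(t)\to0$ as $t\to0$. Let $M^0_\xi$ be the closure of $L_\infty$ in $M_\xi$. For nondegenerate $\xi$, approximation by bounded functions gives
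$$\lim_{t\to0}\xi(t)x^{**}(t)=0\qquad(x\in M_\xi^0).\tag{2}$$

We use the following standard facts. For (F1)–(F4) see [9, Chapter II].

**(F1)** If $X$ has fundamental function $\xi$, then $\Lambda_\xi\subset X\subset M_\xi$, with inclusions of norm one.

**(F2)** Let $w\ge0$ be nonincreasing. If $f,g\ge0$ and $\int_0^tf\le\int_0^tg$ for all $t$, then $\int fw\le\int gw$ (Hardy's lemma). The functional $x\mapsto\int x^*w$ is subadditive. Also $\int|xy|\le\int x^*y^*$.

**(F3)** For nondegenerate $\xi$, the dual of $M_\xi^0$ under the integral pairing is a Lorentz space in which $L_\infty$ is dense.

**(F4)** The fully symmetric spaces are the exact interpolation spaces for $(L_1,L_\infty)$. Hence they are closed under sums, intersections and real interpolation.

**(F5)** If an inclusion $X\subset Y$ of Banach spaces is weakly compact, then $(X,Y)_{1/2,2}$ is reflexive. This is Beauzamy's version [5] of the factorization theorem in [6].

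**(F6)** A Banach lattice is reflexive if and only if no disjoint sequence in it is equivalent to the unit vector basis of $c_0$ or $\ell_1$. Reflexive lattices have order continuous norm [1, Chapter 4].

**Renorming.** Suppose the fundamental function of $X$ is equivalent to $\xi$. For small $c>0$, the equivalent norm $\max(c\|x\|_X,\|x\|_{M_\xi})$ has fundamental function exactly $\xi$.

The first lemma is a well-known property of Marcinkiewicz spaces.

**Lemma 1.** Let $\xi$ be nondegenerate. Every disjoint sequence $(f_k)$ in the unit ball of $M_\xi^0$ has a subsequence satisfying $\|\sum c_kf_k\|_{M_\xi}\le2\max|c_k|$.

*Proof.* Put $u_k=\xi f_k^{**}\le1$. By (2), $u_k(0+)=0$. By (1), $\|f_k\|_1\to0$, so $u_k\to0$ uniformly on every interval $[\delta,1]$. Choose inductively a subsequence and numbers $1=\delta_0>\delta_1>\cdots$ such that $u_k\le2^{-k}$ outside $(\delta_k,\delta_{k-1})$. Then $\sum u_k\le2$, and subadditivity of $x\mapsto x^{**}$ gives the claim. ∎

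**Lemma 2.** Let $\xi$ be nondegenerate. A bounded convex set $K\subset M_\xi^0$ that is closed in $L_1$ is weakly compact in $M_\xi$.

*Proof.* By (1), $K$ is uniformly integrable. By the Dunford–Pettis theorem, every sequence in $K$ has a subsequence converging weakly in $L_1$. The limit lies in $K$, since $K$ is closed and convex. By (F3) and boundedness, the convergence is also weak in $M^0_\xi$. Apply the Eberlein–Šmulian theorem. ∎

**Lemma 3.** Let $\xi$ be nondegenerate. Let $X$ be fully symmetric, with a weakly compact inclusion $X\subset M_\xi$. There is a reflexive fully symmetric space $R\supset X$ with fundamental function $\xi$ such that
$$\|x\|_R\le C\|x\|_X^{1/2}\|x\|_{M_\xi}^{1/2}\qquad(x\in X).$$

*Proof.* The unit ball of $\Lambda_\xi$ is closed in $L_1$ by Fatou's lemma. It lies in $M_\xi^0$ because $L_\infty$ is dense in $\Lambda_\xi$. By Lemma 2 it is weakly compact in $M_\xi$. Hence the inclusion $X+\Lambda_\xi\subset M_\xi$ is weakly compact.

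Put $R=(X+\Lambda_\xi,M_\xi)_{1/2,2}$. This space is fully symmetric and reflexive by (F4) and (F5). The stated inequality is the usual interpolation inequality. Since $\Lambda_\xi\subset R\subset M_\xi$, renorming makes its fundamental function equal to $\xi$. ∎

## 3. Proof of Theorem 2

Assume $J(1)=\infty$. Then both $\theta'$ and $\psi'$ are unbounded, since both are integrable. As $\theta'\le\theta/t\le2/\varphi$ and $\psi'\le\psi/t$, both $\varphi$ and $\psi$ are nondegenerate.

We first build a DSS inclusion of reflexive spaces. We then add a sequence of Lorentz-type norms to both spaces. The use of such norms comes from Astashkin's example [2, Theorem 3].

### Step 1. A reflexive DSS pair

Choose $N_k$ with $\int\min(\theta',N_k)\psi'\ge2^k$, and put
$$h=\sum_{k\ge1}2^{-k}\min(\theta',N_k).$$
Since $\|\theta'\|_{M_\varphi}\le2$, we have $h\in M^0_\varphi$. The function $h$ is nonincreasing, and
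$$\int_0^\beta h\psi'=\infty\qquad\text{for every }\beta>0.\tag{3}$$

Consider the fully symmetric space with norm $\sup_tx^{**}(t)/h^{**}(t)$. Its unit ball $K$ is convex, closed in $L_1$, and bounded in $M_\varphi$. For $x\in K$,
$$\|x\chi_A\|_{M_\varphi}\le\sup_{t\le|A|}\varphi(t)h^{**}(t),$$
which tends to zero with $|A|$ by (2). Thus $K\subset M^0_\varphi$. Lemmas 2 and 3 give a reflexive fully symmetric space $E_0\ni h$ with fundamental function $\varphi$.

The inclusion $E_0\subset M_\psi$ is weakly compact because $E_0$ is reflexive. Lemma 3 gives a reflexive $F_0\supset E_0$ with fundamental function $\psi$ and
$$\|x\|_{F_0}\le C\|x\|_{E_0}^{1/2}\|x\|_{M_\psi}^{1/2}.\tag{4}$$

*The inclusion $E_0\subset F_0$ is DSS.* Otherwise (4) gives $\|f\|_{E_0}\le C'\|f\|_{M_\psi}$ on the span of a normalized disjoint sequence in $E_0$. By order continuity $L_\infty$ is dense in $E_0$, so the sequence lies in $M^0_\psi$. By Lemma 1, a subsequence spans $c_0$ in $E_0$. This contradicts reflexivity.

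### Step 2. An almost biorthogonal system

Let $\kappa=\max(1,\sup\rho)$. We construct disjoint intervals $D_n=(\alpha_n,\beta_n]$ with $0<\alpha_n<\beta_n\le2^{-n}$, and bounded nonincreasing functions
$$0\le y_n\le2^{-n}\kappa^{-1}\psi'\chi_{(0,\beta_n-\alpha_n)}.\tag{5}$$
With $x_n=h\chi_{D_n}$ and $P_nf=\int f^*y_n$, they will satisfy
$$P_nx_n=1,\qquad \|x_n\|_{E_0},\ \|x_n\|_{F_0}\le\varepsilon2^{-n},\qquad P_mx_n\le\varepsilon2^{-m-n}\quad(m\ne n).\tag{6}$$

Put $\alpha_0=1$, and suppose the objects with indices below $n$ have been chosen. Take $0<\beta_n<\min(\alpha_{n-1},2^{-n})$ so small that $h\chi_{(0,\beta_n]}$ has norm at most $\varepsilon2^{-n}$ in both $E_0$ and $F_0$. This is possible by order continuity. Decreasing $\beta_n$, arrange also that for all $m<n$,
$$\|y_m\|_\infty\int_0^{\beta_n}h\le\varepsilon2^{-m-n},\qquad\|x_m\|_\infty\,\psi(\beta_n)\le\varepsilon2^{-m-n}.\tag{7}$$
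By (3) and monotone convergence, there are $\alpha_n\in(0,\beta_n)$ and $N$ such that
$$S=\int_0^{\beta_n-\alpha_n}h(t+\alpha_n)\min(\psi'(t),N)\,dt\ge2^n\kappa .$$
Set $y_n=S^{-1}\min(\psi',N)\chi_{(0,\beta_n-\alpha_n)}$. Then (5) holds and $P_nx_n=1$. The two left-hand sides in (7) bound $P_mx_n$ and $P_nx_m$, respectively. This proves (6).

### Step 3. The spaces

Write $Pf=(P_nf)_{n\ge1}$. For $X\in\{E_0,F_0\}$ and a sequence space $W$, put
$$X[W]=\{f\in X:Pf\in W\},\qquad\|f\|=\max(\|f\|_X,\|Pf\|_W).$$

Each $P_n$ is a symmetric lattice seminorm, continuous on $L_1$. An absolutely convergent series $\sum f_k$ in $X[W]$ therefore converges in $X$ and satisfies $P(\sum_{k>N}f_k)\le\sum_{k>N}Pf_k$. So it converges in $X[W]$, and $X[W]$ is a symmetric space.

As $|A|\to0$, the sequence $P(f\chi_A)\le Pf$ tends to zero coordinatewise, hence in $W$. Thus the norm of $X[W]$ is absolutely continuous, and the space is separable.

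By (5),
$$\|P\chi_{(0,t)}\|_W\le\sum_n\int_0^ty_n\le\psi(t)/\kappa\le\min(\varphi(t),\psi(t)).$$
So $X[W]$ has the same fundamental function as $X$. Therefore
$$E=E_0[U]\subset F=F_0[V]$$
is a $(\varphi,\psi)$-inclusion of separable spaces.

### Step 4. Proof of (a) and (d)

For a finite sum $x=\sum c_nx_n$, disjointness and (6) give
$$|c_n|\le P_nx\le|c_n|+\varepsilon2^{-n}\|c\|_\infty,\qquad\|x\|_{E_0},\ \|x\|_{F_0}\le\varepsilon\|c\|_\infty .$$
The norm of a sequence space lies between the $\ell_\infty$ and $\ell_1$ norms, so the inequalities in (a) follow.

Put $Q_nf=\int_{D_n}f(t)y_n(t-\alpha_n)\,dt$. Then $Q_nx_m=\delta_{nm}$, and $|Q_nf|\le P_nf$ by (F2). Hence $f\mapsto\sum(Q_nf)x_n$ is the required projection.

For (d), fix $m$. For large $n$ there are $m$ disjoint translates $z_1,\dots,z_m$ of $x_n$ in $[0,1]$. Let $z=\sum c_iz_i$ with $\max|c_i|=1$. Then $\|z\|_F\ge P_nz\ge1$. By (6), both $\|z\|_{E_0}$ and $\sum_{k\ne n}P_kz$ are at most $m2^{-n}$. Therefore
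$$\|z\|_E\le P_nz+m2^{-n}\le(1+m2^{-n})\|z\|_F .$$
Letting $n\to\infty$ gives $d_m(E,F)\ge1$.

### Step 5. Arbitrary disjoint sequences

**Claim.** Let $(f_k)$ be a normalized disjoint sequence in $X[W]$, and let $\eta>0$. After passing to a subsequence, there are disjoint, finitely supported, possibly zero vectors $w_k\ge0$ in $W$ such that every finite sum $f=\sum c_kf_k$ satisfies
$$\sum|c_k|w_k\le Pf,\qquad\Big\|Pf-\sum|c_k|w_k\Big\|_W\le\eta\|f\|_{X[W]}.\tag{8}$$

By (1), $\|f_k\|_1\to0$, so $Pf_k\to0$ coordinatewise. Since the unit vectors form a basis of $W$, we can choose a subsequence and successive finite intervals $I_k\subset\mathbb N$ such that $w_k=\chi_{I_k}Pf_k$ satisfies $\|Pf_k-w_k\|_W\le\eta2^{-k}$.

Disjointness gives $|f|\ge|c_kf_k|$ for every $k$. Together with subadditivity, this yields
$$\sum|c_k|w_k\le Pf\le\sum|c_k|Pf_k.$$
As $\max|c_k|\le\|f\|_{X[W]}$, the claim follows.

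### Step 6. Proof of (c) and (b)

With $\eta=1/2$, (8) gives
$$\tfrac12\|f\|_{X[W]}\le\max\Big(\|f\|_X,\Big\|\sum c_kw_k\Big\|_W\Big)\le\|f\|_{X[W]}.$$
So every normalized disjoint sequence in $X[W]$ has a subsequence equivalent to a sequence in $X\oplus W$. If $W$ is reflexive, so is $X\oplus W$, and (F6) shows that $X[W]$ is reflexive. This proves (c).

If $U\subset V$ is not strictly singular, the usual gliding hump argument gives a block sequence on whose span the two norms are equivalent. By (a), the corresponding blocks of $(x_n)$ show that $E\subset F$ is not DSS.

Conversely, suppose the inclusion $j:U\to V$ is strictly singular. Take any disjoint sequence of nonzero elements of $E$, and let $\eta>0$. Since $E_0\subset F_0$ is DSS and $\|\cdot\|_{E_0}\le\|\cdot\|_E$, this sequence has successive blocks $f_k$ with
$$\|f_k\|_E=1,\qquad\|f_k\|_{F_0}\le\eta2^{-k}.$$
Pass to a subsequence satisfying (8) in $E=E_0[U]$. There is a finitely supported $c\ne0$ with
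$$\Big\|\sum c_kw_k\Big\|_V\le\eta\Big\|\sum c_kw_k\Big\|_U .$$
Indeed, this is trivial if some $w_k=0$, and otherwise it follows from strict singularity.

For $f=\sum c_kf_k\neq0$ we have $\|f\|_{F_0}\le\eta\max|c_k|\le\eta\|f\|_E$. By (8),
$$\|Pf\|_V\le\Big\|\sum c_kw_k\Big\|_V+\eta\|j\|\,\|f\|_E\le\eta(1+\|j\|)\|f\|_E.$$
Since $\eta$ is arbitrary, $E\subset F$ is DSS. ∎

## 4. Proof of Theorem 1

If $J(1)=\infty$, Theorem 2 with $U=V$ gives a non-DSS inclusion.

Suppose $J(1)<\infty$. Let $\|x\|_E\le1$ and $|A|\le t$. By (F1),
$$\int_0^u(x\chi_A)^*\le\theta(\min(u,t))=\int_0^u\theta'\chi_{(0,t)}\qquad(0<u\le1).$$
Hardy's lemma gives
$$\|x\chi_A\|_F\le\|x\chi_A\|_{\Lambda_\psi}\le J(t).\tag{9}$$
Thus the inclusion is strict and $d_n\le J(1/n)$.

*Equality.* Let $\varphi=t^{1/p}$. Then $\theta'=at^{-1/p}$ with $a=1-1/p$, and $\|\theta'\|_{M_\varphi}=1$. Let $z_1,\dots,z_n$ be disjoint translates of $\theta'\chi_{(0,1/n)}$, and let $z=\sum c_iz_i$ with $\sum|c_i|^p=1$. Then
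$$|\{|z|>\tau\}|=\sum_i\min\big(1/n,\ |c_i|^p(a/\tau)^p\big).$$
This lies between $\min(1/n,(a/\tau)^p)$ and $\min(1,(a/\tau)^p)$. Hence $\theta'\chi_{(0,1/n)}\le z^*\le\theta'$, so $\|z\|_{M_\varphi}\le1$ and $\|z\|_{\Lambda_\psi}\ge J(1/n)$. Therefore $d_n(M_\varphi,\Lambda_\psi)=J(1/n)$.

*The rate under (B).* Since $\theta'\psi'\le2\rho(u)/u$, condition (B) gives $J(t)\le C\rho(t)$. This is the upper bound.

For the lower bound, let $x$ be constant on each interval $((i-1)/n,i/n)$, with $\|x\|_F=1$. By (F1), $x^*(t)\le1/\psi(\max(t,1/n))$. By (B), $\rho(1/n)\le C(nt)^{-\gamma}\rho(t)$ for $t\ge1/n$. Consequently
$$\|x\|_E\le\|x\|_{\Lambda_\varphi}\le\frac1{\rho(1/n)}+\int_{1/n}^1\frac{dt}{t\rho(t)}\le\frac{C'}{\rho(1/n)} .$$
Thus $d_n(E,F)\ge\rho(1/n)/C'$. ∎

## 5. Proof of Theorem 3

**(a)** Let $x\in E$ have support of measure at most $t$, and put $t_k=2^{-k}t$. Almost everywhere,
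$$\sum_{k\ge1}x^*(t_k)\chi_{(t_{k+1},t_k]}\le x^*\le\sum_{k\ge1}x^*(t_k)\chi_{(t_k,t_{k-1}]}.$$
The lower estimate and $\varphi(t_{k+1})\ge\varphi(t_k)/2$ give $\|(x^*(t_k)\varphi(t_k))_{k\ge1}\|_{\ell_p}\le C\|x\|_E$.

Since $\rho\ge\rho(t_k)/2$ on $[t_k,t_{k-1}]$, we have $\|(\rho(t_k))_{k\ge1}\|_{\ell_s}\le CJ_s(t)$. Hölder's inequality gives
$$\|(x^*(t_k)\psi(t_k))_{k\ge1}\|_{\ell_q}\le CJ_s(t)\|x\|_E .$$
By the upper estimate, the series majorizing $x^*$ converges in $F$, and $\|x\|_F\le CJ_s(t)\|x\|_E$. All assertions of (a) follow.

**(b)** It remains to construct a non-DSS inclusion in $\mathcal C_{q,p}$ when $J_s(1)=\infty$. Let $\xi\in\{\varphi,\psi\}$. Applying the two estimates to disjoint intervals of equal length gives
$$c(t/u)^{1/p}\le\xi(t)/\xi(u)\le C(t/u)^{1/q}\qquad(0<u\le t\le1).\tag{10}$$
For $q\le v\le p$, let $L_{\xi,v}$ be the symmetric space with norm $\|x\|_{\xi,v}=\|\xi x^{**}\|_{L_v(dt/t)}$. With $\mu_x(\tau)=|\{|x|>\tau\}|$ and $\xi(0)=0$, we have
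$$\|x\|_{\xi,v}^v\asymp\int_0^1(\xi x^*)^v\frac{dt}t\asymp\int_0^\infty\xi(\mu_x(\tau))^v\,d(\tau^v).\tag{11}$$
For the first equivalence, write $x^{**}(t)=\int_0^1x^*(ut)\,du$, use $\xi(t)\le Cu^{-1/q}\xi(ut)$, and apply Minkowski's inequality. The second follows from Fubini's theorem and $\int_0^t\xi^v\,du/u\asymp\xi(t)^v$. In particular, the fundamental function of $L_{\xi,v}$ is equivalent to $\xi$.

By (10), whenever $\sum t_i\le1$,
$$c\Big(\sum\xi(t_i)^p\Big)^{1/p}\le\xi\Big(\sum t_i\Big)\le C\Big(\sum\xi(t_i)^q\Big)^{1/q}.$$
Distribution functions add under disjoint sums, and $L_v$ is $q$-convex and $p$-concave. So (11) shows that $L_{\xi,v}\in\mathcal C_{q,p}$. This class is closed under finite intersections and equivalent renormings. After renorming,
$$E=L_{\varphi,p}\cap L_{\psi,q}\ \subset\ F=L_{\psi,q}$$
is therefore a $(\varphi,\psi)$-inclusion within $\mathcal C_{q,p}$.

By (10), $(\psi^q/\varphi^p)^{1/(p-q)}$ is equivalent to a nonincreasing function $w$. It satisfies $(w\varphi)^p\asymp\rho^s\asymp(w\psi)^q$. For $0<a<b\le1$, put $z(t)=w(\max(t,a))\chi_{(0,b)}(t)$. By (11),
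$$\|z\|_{\varphi,p}^p\asymp\rho(a)^s+\int_a^b\rho^s\frac{dt}t\asymp\|z\|_{\psi,q}^q .$$
The middle expression tends to infinity as $a\to0$. Since $p>q$, it follows that $\|z\|_{\varphi,p}/\|z\|_{\psi,q}\to0$.

Taking $b=2^{-k}$, translating and normalizing, we obtain disjoint $z_k$ with $\|z_k\|_{\psi,q}=1$ and $\|z_k\|_{\varphi,p}\le2^{-k}$. Then
$$\Big\|\sum c_kz_k\Big\|_{\varphi,p}\le\max|c_k|\le\Big\|\sum c_kz_k\Big\|_{\psi,q},$$
so $E\subset F$ is not DSS. ∎

## 6. Proof of Theorem 4

Both sufficiency statements follow from (F1). We prove necessity.

**(a)** Let $\omega_0(t)$ be the supremum of $\|x\|_F$ over bounded $x$ with $\|x\|_{M_\varphi}\le1$ and support of measure at most $t$.

Suppose $\omega_0(t)\to0$. For $\|x\|_{M_\varphi}\le1$, the truncations $x\chi_{\{|x|\le N\}}$ are then Cauchy in $F$. Hence $x\in F$ and $\|x\chi_A\|_F\le\omega_0(|A|)$. So $M_\varphi\subset F$ is a strict inclusion.

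Suppose instead that $\omega_0(t)\not\to0$. Then $\varphi(0+)=0$, since otherwise $\omega_0(t)\le\psi(t)/\varphi(0+)$. There are $\delta>0$ and disjoint bounded functions $f_k$ with $\|f_k\|_{M_\varphi}\le1$ and $\|f_k\|_F\ge\delta$. By Lemma 1, a subsequence satisfies
$$\Big\|\sum c_kf_k\Big\|_{M_\varphi}\le2\max|c_k|\le\frac2\delta\Big\|\sum c_kf_k\Big\|_F .$$
After renorming its domain, $M_\varphi\cap F\subset F$ is a non-DSS $(\varphi,\psi)$-inclusion.

**(b)** First suppose that $E\subset\Lambda_\psi$ but the inclusion is not strict. For some $\delta>0$ we can choose inductively $t_k\downarrow0$ and nonincreasing $f_k\ge0$ in the unit ball of $E$ with $\int_{t_{k+1}}^{t_k}f_k\psi'\ge\delta$. For $z=\sum c_kf_k\chi_{(t_{k+1},t_k)}$,
$$\|z\|_{\Lambda_\psi}\ge\int|z|\psi'\ge\delta\sum|c_k|\ge\delta\|z\|_E .$$
Thus $d_n(E,\Lambda_\psi)\ge\delta$ for all $n$.

Now suppose $E\not\subset\Lambda_\psi$, and put $F=E+\Lambda_\psi$ with the usual sum norm. Since $\Lambda_\psi\subset F\subset M_\psi$, this space can be renormed to have fundamental function $\psi$. It therefore suffices to prove $d_m(E,F)\ge1$ for every $m$ in the sum norm.

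Fix $m,L\in\mathbb N$, and put $\mathcal N=\{0,1/L,\dots,1\}^m$ and $K=3m^3L^2|\mathcal N|$. Some nonincreasing $f\geq0$ in $E$ has $\int f\psi'=\infty$. So there are disjoint intervals $B_1,\dots,B_m$, bounded away from zero, such that
$$K\le K_i:=\sup_{\|x\|_E\le1}\int_{B_i}|x|\psi'<\infty .$$
Call $\mathbf x=(x_1,\dots,x_m)\in E^m$ *admissible* if each $x_i\ge0$ is supported in $B_i$ and $\int x_i\psi'\ge K_i$. This forces $\|x_i\|_E\ge1$, and norms arbitrarily close to $1$ are possible. Define
$$\Phi(\mathbf x)=\sum_{a\in\mathcal N}\Big\|\sum_ia_ix_i\Big\|_E .$$
Its infimum $\Phi_0$ over admissible tuples is at most $m|\mathcal N|$. Choose an admissible $\mathbf x$ with $\Phi(\mathbf x)\le\Phi_0+1/L$. Since $\Phi(\mathbf x)\ge\frac12|\mathcal N|\,\|x_i\|_E$, we have $\|x_i\|_E\le3m$ for each $i$.

Fix $a\in\mathcal N$ and let $y=\sum a_ix_i$. In computing $\|y\|_F$, it suffices to consider decompositions $y=e+g$ with $e,g\ge0$ and $\|g\|_{\Lambda_\psi}\le\|y\|_E\le3m^2$. Given one, put $x_i'=e\chi_{B_i}/a_i$ if $a_i>0$, and $x_i'=x_i$ otherwise. Then $0\le x_i'\le x_i$, and by (F2),
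$$\int x_i'\psi'\ge K_i-3m^2L\ge(1-3m^2L/K)K_i.$$
By homogeneity, $\Phi(\mathbf x')\ge(1-3m^2L/K)\Phi_0\ge\Phi_0-1/L$.

Every summand of $\Phi(\mathbf x')$ is at most the corresponding summand of $\Phi(\mathbf x)$. Looking at the summand indexed by $a$, we get
$$\|y\|_E-\|e\|_E\le\Phi(\mathbf x)-\Phi(\mathbf x')\le2/L .$$
Hence $\|y\|_F\ge\|y\|_E-2/L$.

Finally, let $z=\sum c_ix_i$ with $\max|c_i|=1$, so that $\|z\|_E\ge1$. Rounding each $|c_i|$ down to a multiple of $1/L$ gives
$$\|z\|_F\ge\|z\|_E-(3m^2+2)/L.$$
Thus $d_m(E,F)\ge1-(3m^2+2)/L$. Let $L\to\infty$. ∎

I do not know whether "$d_n\to0$" can be replaced by "DSS" in Theorem 4(b).

## 7. Proof of Theorem 5

We first prove $b_n(M_\varphi,L_1)\asymp1/\Gamma_n$.

*Upper bound.* Let $Z\subset M_\varphi$ have dimension $n$, and put $K=\max_{0\ne x\in Z}\|x\|_{M_\varphi}/\|x\|_1$. Note that $K\ge\varphi(1)$.

Lewis's lemma [11] gives a basis $f_1,\dots,f_n$ of $Z$ such that, with $S=(\sum f_i^2)^{1/2}$,
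$$\int_{\{S>0\}}f_if_j/S=\delta_{ij}.$$
Thus $\int S=n$. By Cauchy–Schwarz, $\|\sum a_if_i\|_1\le\sqrt n\,|a|$, where $|a|$ is the Euclidean norm.

Let $g$ be a standard Gaussian vector in $\mathbb R^n$, and put $X=\sum g_if_i$. For $e^{-n}\le t\le1/2$, define $\lambda$ by $\mathbb P(|g_1|>\lambda)=t$. Standard Gaussian tail bounds give
$$c\sqrt{\log(e/t)}\le\lambda\le\sqrt{2n},\qquad\mathbb E\,|g_1|\mathbf 1_{\{|g_1|>\lambda\}}\le t(\lambda+2).$$
Let $A=\{|X|>\lambda S\}$, a random subset of $[0,1]$. At each point where $S>0$, the pair $(|g|,X/S)$ has the same law as $(|g|,g_1)$. By Fubini's theorem,
$$\mathbb E\int_A|X|\ge\lambda tn,\qquad\mathbb E(|g|\,|A|)\le\mathbb E\,|g|\mathbf 1_{\{|g_1|>\lambda\}}\le t(\sqrt n+\lambda+2).$$
Both $\varphi(u)$ and $u/\varphi(u)$ are nondecreasing, so $u/\varphi(u)\le(t+u)/\varphi(t)$. Hence (1) gives
$$\int_A|X|\le K\sqrt n\,|g|\,\frac{t+|A|}{\varphi(t)} .$$
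Taking expectations yields $\lambda\varphi(t)\le K(2\sqrt n+\lambda+2)/\sqrt n\le6K$. The range $t>1/2$ is covered by $K\ge\varphi(1)$. Therefore $\Gamma_n\le CK$.

*Lower bound.* Let $x=\sum_{i\le n}a_ir_i$ be a Rademacher sum. The subgaussian tail bound and Khintchine's inequality give $x^{**}(t)\le C\|x\|_1\sqrt{\log(e/t)}$. Also $x^{**}$ is constant on $(0,2^{-n}]$. Hence
$$\|x\|_{M_\varphi}\le C\Gamma_n\|x\|_1,\tag{12}$$
which gives the lower bound.

*The criterion.* Suppose $J(1)<\infty$. By (9) and monotonicity of $\psi'$,
$$\|x\|_F\le\int_0^1x^*\psi'\le J(t)\|x\|_E+\frac{\psi(t)}t\|x\|_1 .$$
By the upper bound above and (F1), every $n$-dimensional subspace of $E$ contains $x\ne0$ with $\|x\|_1\le C\|x\|_E/\Gamma_n$. This proves the estimate for $b_n(E,F)$. If $\Gamma_n\to\infty$, the estimate tends to zero, so the inclusion is strictly singular.

Conversely, if $J(1)=\infty$, some $(\varphi,\psi)$-inclusion is not even DSS, by Theorem 1. If the nondecreasing sequence $(\Gamma_n)$ is bounded, (12) shows that the norms of $M_\varphi$ and $M_\psi$ are equivalent on the Rademacher span. So $M_\varphi\subset M_\psi$ is not strictly singular. ∎
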